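\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Singularities of a $Q$-tensor system]{On the singularities of a co-rotational Navier-Stokes/$Q$-tensor model for liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the possible interior singularities of the co-rotational Beris-Edwards system in three dimensions, without any smallness assumption. We prove that at every singular point the elastic distortion is asymptotically negligible compared with the velocity and the pressure. If the scaled norms of the latter stay bounded along one sequence of scales, then the order parameter tends to zero and the rescaled flow converges to a singular solution of the unforced Navier-Stokes equations. Hence the system admits a Type I singularity if and only if the Navier-Stokes equations do. It has no Type I singularity in the nematic phase, no axisymmetric Type I singularity and no asymptotically self-similar singularity. The proof combines a weak Harnack inequality for $|Q|^2$ with a rigidity property of the co-rotational derivative: an order parameter that does not melt forces the limiting vorticity to be two-dimensional.
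\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Landau-de Gennes theory, the orientational order of a nematic liquid crystal is described by a field $Q$ with values in
\begin{equation*}
\mathcal{Q}=\{Q\in\R^{3\times3}\mid Q=Q^T,\ \tr Q=0\}.
\end{equation*}
The value $Q=0$ represents the \emph{isotropic} liquid. The material is \emph{nematic}, either uniaxial or biaxial, where $Q\neq0$. In contrast with a unit director, $Q$ can relieve a strong distortion by lowering its degree of order, that is, by melting. We consider the one-constant free energy
\begin{equation*}
\mathcal{F}(Q)=\int\Big(\frac{L_1}2|\nabla Q|^2+\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2\Big)\ud x,\qquad c>0,
\end{equation*}
and denote the derivative of its bulk part by
\begin{equation*}
\mathcal{J}(Q)=aQ-b\Big(Q^2-\frac13\tr(Q^2)I_3\Big)+c\tr(Q^2)Q .
\end{equation*}

The Beris-Edwards system \cite{BE} couples $Q$ to a velocity $u$ and a pressure $P$. It contains an alignment parameter $\xi$, and in the \emph{co-rotational} case $\xi=0$ it reads
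\begin{subequations}\label{BE}
\begin{align}
&u_t+u\cdot\nabla u+\nabla P=\Delta u+\nabla\cdot\Big([Q,\Delta Q]-\nabla Q\odot\nabla Q+\frac12|\nabla Q|^2I_3\Big),\label{BE-u}\\
&\nabla\cdot u=0,\\
&Q_t+u\cdot\nabla Q-[W(u),Q]=\Delta Q-\mathcal{J}(Q).\label{BE-Q}
\end{align}
\end{subequations}
Here $W(u)=\frac12(\nabla u-(\nabla u)^T)$, $[A,B]=AB-BA$ and $(\nabla Q\odot\nabla Q)_{ij}=\p_iQ:\p_jQ$. The viscosity, the rotational diffusion constant and $L_1$ have been set equal to $1$. Other positive values only change the constants in our proofs. For $Q\equiv0$ one recovers the Navier-Stokes equations
\begin{equation}\label{NS}
v_t+v\cdot\nabla v+\nabla q=\Delta v,\qquad\nabla\cdot v=0 .
\end{equation}

Paicu and Zarnescu \cite{PZ} constructed global weak solutions of \eqref{BE} and proved global regularity in two dimensions; see \cite{CRWX} for general $\xi$. In three dimensions, local in time solutions on bounded domains were obtained in \cite{ADL,HHW}. Liu and Wang \cite{LW} constructed strong solutions with full spatial regularity for every $\xi$, with strong anchoring and anisotropic elasticity. The work closest to ours is that of Du, Hu and Wang \cite{DHW}. They constructed global suitable weak solutions of \eqref{BE} with bounded $Q$, and extended to them the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}.

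These results leave open how a solution can lose its regularity. One possible cause is the inertia of the fluid. For \eqref{NS}, Leray's self-similar blow-up is excluded in \cite{NRS,Tsai} and axisymmetric Type I blow-up in \cite{S2}. The general Type I problem is unsolved (see \cite{AB}), and the recent blow-up constructions use an external force (see \cite{LR} and its references). The other possible cause is elasticity. In the director theory it does produce singularities \cite{HLLW,LLWWZ}. It can do so even in a fluid at rest: the blow-up solutions of the harmonic map flow in \cite{CDY} exert a radial force, which is absorbed by the pressure. Scaling does not exclude elastic singularities for \eqref{BE} either. The maximum principle for $Q$ is only a critical bound, and the elastic stresses scale like the viscous one.

The goal of this work is to show that the singularities of \eqref{BE} are hydrodynamic. For $z_0=(x_0,t_0)$ let $Z_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$, and write $Z_r=Z_r(0)$. Following \cite{DHW}, we call $(u,P,Q)$ a \emph{suitable weak solution} in $Z_R(z_0)$ if, in this cylinder,
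\begin{equation*}
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad P\in L^{3/2},\qquad Q\in L^\infty\cap L^\infty_tH^1_x\cap L^2_tH^2_x,
\end{equation*}
the system \eqref{BE} holds in the sense of distributions, and the local energy inequality \eqref{LEI} below is satisfied. We use the rescaled fields
\begin{equation}\label{scaling}
(u^r,P^r,Q^r)(x,t)=(ru,r^2P,Q)(x_0+rx,t_0+r^2t)
\end{equation}
and the scale invariant quantities
\begin{equation*}
Y(r)=\frac1{r^2}\int_{Z_r(z_0)}\big(|u|^3+|P|^{3/2}\big),\qquad G(r)=\frac1{r^2}\int_{Z_r(z_0)}|\nabla Q|^3 .
\end{equation*}
The point $z_0$ is called \emph{singular} if
\begin{equation}\label{singular}
\liminf_{r\to0}\big(Y(r)+G(r)\big)>0,
\end{equation}
and \emph{regular} otherwise. This is the usual notion. The solutions of \cite{DHW} are smooth near every regular point, by the $\ve$-regularity theorem in Section 5 of that paper. Conversely, $z_0$ is regular if $u$ and $\nabla Q$ are bounded near it, by Lemma \ref{lem:decay} below.

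We say that $u$ satisfies a \emph{Type I bound} at $z_0$ if at least one of
\begin{equation}\label{typeI}
\begin{gathered}
A(r)=\esssup_{t_0-r^2<t<t_0}\frac1r\int_{B_r(x_0)}|u|^2,\qquad E(r)=\frac1r\int_{Z_r(z_0)}|\nabla u|^2,\\
U(r)=\frac1{r^2}\int_{Z_r(z_0)}|u|^3,\qquad \big\|\sqrt{t_0-t}\,u\big\|_{L^\infty(Z_r(z_0))}
\end{gathered}
\end{equation}
remains bounded as $r\to0$. This holds, for instance, if $|u|\le K/|x-x_0|$ or $u\in L^\infty_tL^{3,\infty}_x$. The bound may be arbitrarily large and involves neither $P$ nor $Q$. A singular point with a Type I bound is called a \emph{Type I singularity}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(u,P,Q)$ be a suitable weak solution of \eqref{BE} in $Z_R(z_0)$, and let $z_0$ be singular.
\begin{itemize}
\item[(i)] The elastic distortion is asymptotically negligible:
\begin{equation*}
\int_{Z_r(z_0)}|\nabla Q|^3=o\bigg(\int_{Z_{2r}(z_0)}\big(|u|^3+|P|^{3/2}\big)\bigg)\qquad\text{as }r\to0 .
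\end{equation*}
\item[(ii)] Suppose that $Y(r_k)$ is bounded for some sequence $r_k\to0$. Then the liquid crystal melts at $z_0$:
\begin{equation*}
\lim_{r\to0}\|Q\|_{L^\infty(Z_r(z_0))}=0 .
\end{equation*}
Moreover, a subsequence of $u^{r_k}$ converges in $L^3(Z_{1/2})$ to a suitable weak solution of \eqref{NS} which is singular at the origin.
\item[(iii)] Suppose that $u$ satisfies a Type I bound at $z_0$. Then there are $\alpha,C>0$ such that, for all small $r$,
\begin{equation}\label{holder}
\|Q\|^2_{L^\infty(Z_r(z_0))}+\frac1{r^3}\int_{Z_r(z_0)}|\nabla Q|^2\le Cr^{2\alpha}.
\end{equation}
Every sequence $r_k\to0$ has a subsequence along which $u^{r_k}$ converges, in $L^3(Z_\rho)$ for all $\rho>0$, to a suitable weak solution of \eqref{NS} on $\R^3\times(-\infty,0)$ with a Type I singularity at the origin.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:equiv}
The system \eqref{BE} has a suitable weak solution with a Type I singularity if and only if the Navier-Stokes equations \eqref{NS} have one.
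\end{corollary}

\begin{corollary}\label{cor:reg}
A suitable weak solution of \eqref{BE} in $Z_R(z_0)$ is regular at $z_0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u$ satisfies a Type I bound at $z_0$, and $\|Q\|_{L^\infty(Z_r(z_0))}\not\to0$ as $r\to0$;
\item[(b)] $u$ satisfies a Type I bound at $z_0$ and is axisymmetric, with or without swirl;
\item[(c)] $u$ is asymptotically self-similar, that is, $u^r$ converges in $L^3(Z_1)$ as $r\to0$.
\end{itemize}
\end{corollary}

The criteria of \cite{DHW} require scale invariant norms of both $u$ and $\nabla Q$ to be small. Theorem \ref{thm:main} concerns the large ones. By (a), Type I blow-up, which has not been excluded for a Newtonian fluid, is impossible wherever some nematic order survives. Cases (b) and (c) carry the theorems of \cite{S2} and \cite{NRS,Tsai} over to \eqref{BE}, with no symmetry or self-similarity assumed for $Q$. The theorem applies to all the global solutions of \cite{DHW}. This includes those with the Ball-Majumdar potential, which are strictly physical for positive times, because the only bounds on $\mathcal J$ that we need are \eqref{J} below.

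The theorem does not decide whether singularities occur, a question which contains the regularity problem for \eqref{NS}. When $Y(r)\to\infty$ we obtain only (i). We do not treat boundary points, and at interior points of the problem in \cite{LW} one has to know that $P$ is locally in $L^{3/2}$ up to the blow-up time. Finally, the proof needs $\xi=0$ and the one-constant energy, since otherwise the equation \eqref{modulus} for $|Q|^2$ contains critical terms without a sign.

The proof has two ingredients. First, $|Q|^2$ is a subsolution of a drift-diffusion equation with the sink $|\nabla Q|^2$. By a weak Harnack inequality, each scale on which the drift is bounded and $Q$ is distorted lowers $\sup|Q|$ by a definite amount. This device comes from the theory of harmonic maps with small range \cite{Caf,GH}. Secondly, if $\sup|Q|$ does not drop, then $Q/\sup|Q|$ converges to a nonzero matrix which is independent of $x$. The commutator in \eqref{BE-Q} then makes the limiting vorticity independent of one direction, and such a flow cannot be singular. This step is in the spirit of Giga and Miura \cite{GM}, who exclude Type I blow-up for \eqref{NS} by assuming that the direction of the vorticity is continuous. Here the alignment is a consequence of the equations.

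Section \ref{sec:prelim} collects the facts we need about the Navier-Stokes equations and about drift-diffusion inequalities. Section \ref{sec:local} contains the scale invariant estimates for \eqref{BE}. The theorem and its corollaries are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Repeated indices are summed. We write $A:B=A_{ij}B_{ij}$, $(\nabla u)_{ij}=\p_ju_i$ and $(\nabla\cdot F)_i=\p_jF_{ij}$. From now on $z_0=0$ and $0<r\le R\le1$. We set
\begin{equation*}
m(r)=\|Q\|_{L^\infty(Z_r)},\qquad M=m(R),
\end{equation*}
so that $m$ is nondecreasing, and we fix $\Lambda$ such that
\begin{equation}\label{J}
|\mathcal J(Q)|\le\Lambda|Q|,\qquad|\mathcal J'(Q)|\le\Lambda\qquad\text{a.e. in }Z_R .
\end{equation}
For $0<\rho<\frac12$ we denote by
\begin{equation*}
S_\rho=B_{1/2}\times(-\tfrac14,-\rho^2)
\end{equation*}
the cylinder $Z_{1/2}$ with a top layer removed. Constants $C$ may depend on $M$ and $\Lambda$, but never on $r$.

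\subsection{The Navier-Stokes equations}
A suitable weak solution $(v,q)$ of \eqref{NS} is a suitable weak solution of \eqref{BE} with $Q\equiv0$. For such solutions the origin is regular if and only if $v$ is bounded in some $Z_r$ \cite{CKN,Lin}. We shall use three known results.

\begin{prop}\label{prop:NS}
Let $(v,q)$ be a suitable weak solution of \eqref{NS} in some $Z_\rho$.
\begin{itemize}
\item[(a)] {\rm(\cite{CKN,Lin}; see also \cite[Section 1]{S2})} If $r^{-1}\int_{Z_r}|\nabla v|^2\to0$ as $r\to0$, then the origin is regular.
\item[(b)] {\rm(\cite[Theorem 2.1]{S2})} If $(v,q)$ is axisymmetric about an axis through $x=0$ and $r^{-2}\int_{Z_r}|v|^3$ is bounded as $r\to0$, then the origin is regular.
\item[(c)] {\rm(\cite[Theorem 2]{Tsai})} If $(v,q)$ is suitable in every $Z_\rho$ and $v$ has the form $v(x,t)=(-t)^{-1/2}V(x/\sqrt{-t})$, then $v\equiv0$.
\end{itemize}
\end{prop}

The following consequence of (a) will provide the rigidity. No regularity of $n$ in time is required.

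\begin{lemma}\label{lem:rigid}
Let $(v,q)$ be a suitable weak solution of \eqref{NS} in $Z_{1/2}$. Assume that for almost every $t$ there is a unit vector $n(t)$ such that $(n(t)\cdot\nabla)\curl v(\cdot,t)=0$ in $\mathcal D'(B_{1/2})$. Then the origin is regular.
\end{lemma}

\begin{proof}
Fix such a time $t$ for which $\beta(t)=\|\nabla v(\cdot,t)\|_{L^2(B_{1/2})}$ is finite. The field $n\cdot\nabla v$ has zero curl and zero divergence, so it is harmonic in $B_{1/2}$. Therefore
\begin{equation*}
\sup_{B_{1/4}}|(n\cdot\nabla)\nabla v|\le C\beta(t).
\end{equation*}
For $r\le\frac18$ and $|s|\le\frac18$, integration along $n$ gives
\begin{equation*}
\int_{B_r}|\nabla v|^2\le2\int_{B_r(sn)}|\nabla v|^2+Cr^3\beta(t)^2 .
\end{equation*}
A given point belongs to $B_r(sn)$ only for $s$ in an interval of length at most $2r$. Averaging over $s$, we find $\int_{B_r}|\nabla v|^2\le Cr\beta(t)^2$, with $C$ independent of $t$. Hence
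\begin{equation*}
\frac1r\int_{Z_r}|\nabla v|^2\le C\int_{-r^2}^0\beta(t)^2\ud t\to0,
\end{equation*}
and Proposition \ref{prop:NS}(a) applies.
\end{proof}

\subsection{Drift-diffusion inequalities}
The next lemma is a weak Harnack inequality on a single scale. Results of this kind for supercritical divergence-free drifts are known, see \cite{NU,AD}. We prove the form we need by the method of Nash and Moser.

\begin{lemma}\label{lem:harnack}
For all $K,\sigma>0$ and $\rho\in(0,\frac12)$ there is $\delta>0$ with the following property. Let $\nabla\cdot u=0$ and $\|u\|_{L^3(Z_1)}\le K$. Let $0\le h\le1$, $\nabla h\in L^2(Z_1)$ and $h_t,\nabla^2h\in L^1(Z_1)$, and suppose that
\begin{equation}\label{super}
h_t+u\cdot\nabla h-\Delta h\ge f\ge0\quad\text{a.e. in }Z_1,\qquad\int_{S_\rho}(f+h)\ge\sigma .
\end{equation}
Then $h\ge\delta$ almost everywhere in $Z_{\rho/4}$.
\end{lemma}

\begin{proof}
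In this proof all constants depend only on $K,\sigma,\rho$. Put $S=B_{3/4}\times(-\frac12,-\frac{\rho^2}4)$ and choose $0\le\zeta\in C_c^\infty(S)$ with $\zeta=1$ on $S_\rho$. Testing \eqref{super} with $\zeta$ yields
\begin{equation*}
\sigma\le\int_Sh\big(\zeta+|\zeta_t|+|\Delta\zeta|+|u||\nabla\zeta|\big)\le C\|h\|_{L^{3/2}(S)}\le C\Big(\int_Sh\Big)^{2/3}.
\end{equation*}
Since $h\le1$, there are a constant $\gamma\in(0,1)$ and a set $I\subset(-\frac12,-\frac{\rho^2}4)$ with $|I|\ge\gamma$ such that
\begin{equation}\label{measure}
\big|\{x\in B_{3/4}\mid h(x,t)\ge\gamma\}\big|\ge\gamma\qquad\text{for }t\in I .
\end{equation}

For $\ve\in(0,1)$ the function $g=\log\frac2{h+\ve}$ is bounded, is bounded away from zero, and satisfies
\begin{equation}\label{logeq}
g_t+u\cdot\nabla g-\Delta g+|\nabla g|^2\le0 .
\end{equation}
Let $\eta\in C_c^\infty(B_1)$ be radial and nonincreasing with $\eta=1$ on $B_{3/4}$. Let $\mu$ be the probability measure proportional to $\eta^2\ud x$, and set $\bar g(t)=\int g\ud\mu$. Integrating \eqref{logeq} against $\mu$ and using Young's inequality, we get
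\begin{equation*}
\bar g'+\frac12\int|\nabla g|^2\ud\mu\le\beta(t):=C\big(1+\|u(\cdot,t)\|^2_{L^2(B_1)}\big),\qquad\int_{-1}^0\beta\le C .
\end{equation*}
Put $\ell=\log(2/\gamma)$. For $t\in I$, the Poincar\'e inequality for $\mu$ and \eqref{measure} give
\begin{equation*}
\frac12\int|\nabla g|^2\ud\mu\ge\frac1C\int|g-\bar g|^2\ud\mu\ge c_1(\bar g-\ell)_+^2
\end{equation*}
with $c_1>0$. Thus $y(t)=\bar g(t)-\ell-\int_{-1}^t\beta$ satisfies $y'\le-c_1\mathbf 1_I\,y_+^2$. If $y(-\rho^2/4)>0$, then $y>0$ and $(1/y)'\ge c_1\mathbf 1_I$ at earlier times. In all cases it follows that $y\le1/(c_1\gamma)$ on $(-\rho^2/4,0)$. Consequently
\begin{equation}\label{L1}
\|g\|_{L^1(Z_{\rho/2})}\le C\qquad\text{uniformly in }\ve .
\end{equation}

For $p\ge1$ the function $w=g^p$ is a subsolution of $\p_t+u\cdot\nabla-\Delta$. Given $\frac\rho4\le s<s'\le\frac\rho2$, we test its inequality with $w\chi^2$, where $\chi$ is a cut-off function between $Z_s$ and $Z_{s'}$. As $\nabla\cdot u=0$, the drift contributes $\frac12\int w^2u\cdot\nabla\chi^2$. The embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$ then gives
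\begin{equation*}
\|w\|^2_{L^{10/3}(Z_s)}\le\frac C{(s'-s)^2}\int_{Z_{s'}}(1+|u|)w^2\le\frac C{(s'-s)^2}\|w\|^2_{L^3(Z_{s'})}.
\end{equation*}
Iterating with $p=(10/9)^j$, and then interpolating between $L^1$ and $L^\infty$, we obtain
\begin{equation*}
\|g\|_{L^\infty(Z_s)}\le\frac{C\|g\|_{L^3(Z_{s'})}}{(s'-s)^{10}}\le\frac12\|g\|_{L^\infty(Z_{s'})}+\frac{C\|g\|_{L^1(Z_{\rho/2})}}{(s'-s)^{30}} .
\end{equation*}
Since $g$ is bounded, the usual iteration over the radii removes the first term on the right. By \eqref{L1}, $g\le C$ in $Z_{\rho/4}$, that is, $h+\ve\ge2e^{-C}$. We conclude by letting $\ve\to0$.
\end{proof}

\section{Scale invariant estimates for the system}\label{sec:local}

The local energy inequality of \cite{DHW} states that, for every smooth $\phi\ge0$ vanishing near the parabolic boundary of $Z_R$ and almost every $t$,
\begin{equation}\label{LEI}
\begin{split}
&\int_{B_R}\big(|u|^2+|\nabla Q|^2\big)\phi\,\Big|_t+2\int_{-R^2}^t\int_{B_R}\big(|\nabla u|^2+|\Delta Q|^2\big)\phi\\
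&\qquad\le\int_{-R^2}^t\int_{B_R}\Big(|u|^2(\phi_t+\Delta\phi)+(|u|^2+2P)\,u\cdot\nabla\phi+\mathcal R[\phi]\Big),
\end{split}
\end{equation}
where
\begin{equation}\label{R}
\begin{split}
\mathcal R[\phi]={}&|\nabla Q|^2(\phi_t-\Delta\phi)+2(\nabla Q\odot\nabla Q):(u\otimes\nabla\phi+\nabla^2\phi)\\
&-2[Q,\Delta Q]:(u\otimes\nabla\phi)-2[W(u),Q]:(\nabla\phi\cdot\nabla Q)-2\phi\,\p_j\mathcal J(Q):\p_jQ .
\end{split}
\end{equation}
For smooth solutions it is an identity, which rests on the cancellation $[Q,\Delta Q]:\nabla u=-[W(u),Q]:\Delta Q$.

The fields \eqref{scaling} form a suitable weak solution in $Z_1$ of \eqref{BE} with $r^2\mathcal J$ in place of $\mathcal J$, and $r^2\mathcal J$ still satisfies \eqref{J}. Our first estimate bounds the elastic terms by a sublinear power of $Y$.

\begin{lemma}\label{lem:cacc}
For $0<r\le R$,
\begin{gather}
A(r/2)+E(r/2)+\frac1r\int_{Z_{r/2}}|\nabla Q|^4\le C\big(1+Y(r)\big),\label{cacc}\\
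G(r/2)\le C\big(1+Y(r)\big)^{3/4}.\label{sublinear}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $0\le\eta\le1$ be smooth, equal to $1$ on $Z_{1/2}$ and zero near the parabolic boundary of $Z_1$. Put $g=\eta|\nabla Q|$. At almost every time, integration by parts and $|Q|\le M$ give
\begin{align*}
\int g^4&=-\int Q:\p_j\big(\eta^4|\nabla Q|^2\p_jQ\big)\le C\int\big(g^2\eta^2|\nabla^2Q|+g^3\big),\\
\int\eta^4|\nabla^2Q|^2&\le\int\eta^4|\Delta Q|^2+C\int g\,\eta^2|\nabla^2Q| .
\end{align*}
By Young's inequality these imply
\begin{equation}\label{GN}
\int g^4\le C\int\eta^4|\Delta Q|^2+C .
\end{equation}
We now take $\phi=\eta^4$ in \eqref{LEI}. For every $\ve>0$,
\begin{align*}
|\mathcal R[\phi]|&\le C\big(g^2+|u|g^2+|u|\,\eta^2|\Delta Q|+g\,\eta^2|\nabla u|\big)\\
&\le\frac12\eta^4\big(|\nabla u|^2+|\Delta Q|^2\big)+\ve g^4+C_\ve(1+|u|^2).
\end{align*}
For small $\ve$, \eqref{GN} allows us to absorb the first two terms into the left side of \eqref{LEI}, up to a constant. All the remaining terms have integral at most $C(1+Y(1))$. Using \eqref{GN} once more we get \eqref{cacc}, and \eqref{sublinear} follows by H\"older's inequality.
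\end{proof}

Let $\bar u_r(t)$ be the mean of $u(\cdot,t)$ over $B_r$, and set $\tilde U(r)=r^{-2}\int_{Z_r}|u-\bar u_r|^3$. Interpolation between $L^2$ and $L^6$ and the Sobolev-Poincar\'e inequality show that
\begin{equation}\label{Utilde}
\tilde U(r)\le C\min\big\{U(r),\,(A(r)E(r))^{3/4}\big\}.
\end{equation}

\begin{lemma}\label{lem:decay}
There is an absolute constant $C_0\ge1$ such that, for $0<r\le R$ and $0<\theta\le\frac12$,
\begin{equation}\label{Ydecay}
Y(\theta r)\le C_0\theta\,Y(r)+C_0\theta^{-2}\big(\tilde U(r)+G(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $[Q,\Delta Q]$ is antisymmetric, so its double divergence vanishes. Taking the divergence of \eqref{BE-u}, we find $-\Delta P=\p_i\p_jF_{ij}$ with
\begin{equation*}
F=(u-\bar u_r)\otimes(u-\bar u_r)+\nabla Q\odot\nabla Q-\frac12|\nabla Q|^2I_3 .
\end{equation*}
Write $P=P_1+P_2$, where $P_1=(-\Delta)^{-1}\p_i\p_j(\mathbf 1_{B_r}F_{ij})$ and $P_2$ is harmonic in $B_r$. The Calder\'on-Zygmund estimate for $P_1$ and the mean value inequality for $P_2$ give
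\begin{equation*}
\int_{B_{\theta r}}|P|^{3/2}\le C\theta^3\int_{B_r}|P|^{3/2}+C\int_{B_r}\big(|u-\bar u_r|^3+|\nabla Q|^3\big).
\end{equation*}
Also $\int_{B_{\theta r}}|u|^3\le C\theta^3\int_{B_r}|u|^3+C\int_{B_r}|u-\bar u_r|^3$. We integrate both inequalities in time and divide by $(\theta r)^2$.
\end{proof}

Because the exponent in \eqref{sublinear} is less than $1$, Seregin's iteration for \eqref{NS} in \cite{S1} extends to the coupled system.

\begin{lemma}\label{lem:typeI}
If $u$ satisfies a Type I bound at the origin, then $\sup_{0<r\le R}Y(r)<\infty$.
\end{lemma}

\begin{proof}
We claim that for all small $r$, with $C$ depending also on the Type I bound,
\begin{equation}\label{claim}
\tilde U(r/2)\le C\big(1+Y(r)\big)^{3/4}.
\end{equation}
If $U$, $A$ or $E$ is bounded, this follows from \eqref{Utilde} and \eqref{cacc}. If $\sqrt{-t}\,|u|\le K$, then
\begin{equation*}
U(r)\le\frac{K^{3/2}}{r^2}\int_{-r^2}^0|t|^{-3/4}\int_{B_r}|u|^{3/2}\ud x\ud t\le CK^{3/2}A(r)^{3/4},
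\end{equation*}
and \eqref{claim} follows in the same way. Apply \eqref{Ydecay} at radius $r/2$ with $\theta=1/(16C_0)$. Since $Y(r/2)\le4Y(r)$, we deduce from \eqref{sublinear} and \eqref{claim} that
\begin{equation*}
Y(\theta r/2)\le\frac14Y(r)+C\big(1+Y(r)\big)^{3/4}\le\frac12Y(r)+C .
\end{equation*}
Hence $Y$ is bounded along a geometric sequence of radii. The other radii are covered by $Y(s)\le(r/s)^2Y(r)$ for $s\le r$.
\end{proof}

We turn to the order parameter. All terms of \eqref{BE-Q} are integrable functions, so this equation holds almost everywhere. Since $[W(u),Q]:Q=0$, it implies
\begin{equation}\label{modulus}
(\p_t+u^r\cdot\nabla-\Delta)|Q^r|^2=-2|\nabla Q^r|^2-2r^2\mathcal J(Q^r):Q^r\qquad\text{a.e. in }Z_1 .
\end{equation}
We test \eqref{modulus} with the function $\eta$ from the proof of Lemma \ref{lem:cacc} and drop the nonnegative term at $t=0$. This yields
\begin{equation}\label{gradQ}
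\int_{Z_{1/2}}|\nabla Q^r|^2\le C\big(1+U(r)^{1/3}\big)\,m(r)^2 .
\end{equation}

The following lemma describes the scales on which $m$ does not decrease. It is important that it applies to the normalized tensor, even when $m(r_k)\to0$.

\begin{lemma}\label{lem:flat}
Let $r_k\to0$ be such that $U(r_k)$ is bounded, $m(r_k)>0$, and
\begin{equation}\label{nodrop}
\frac{m(\theta r_k)}{m(r_k)}\to1\qquad\text{for every }\theta\in(0,1).
\end{equation}
Then $\hat Q_k=Q^{r_k}/m(r_k)$ satisfies, for every $\rho\in(0,\frac12)$,
\begin{equation}\label{flat}
\int_{S_\rho}\big(|\nabla\hat Q_k|^2+1-|\hat Q_k|^2\big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $h_k=1-e^{-2\Lambda r_k^2(t+1)}|\hat Q_k|^2$. In $Z_1$ we have $0\le1-|\hat Q_k|^2\le h_k\le1$, and $h_k$ has the regularity required in Lemma \ref{lem:harnack}. By \eqref{modulus} and \eqref{J}, for large $k$,
\begin{equation*}
(\p_t+u^{r_k}\cdot\nabla-\Delta)h_k\ge2e^{-2\Lambda r_k^2}|\nabla\hat Q_k|^2\ge|\nabla\hat Q_k|^2 .
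\end{equation*}
Moreover $\|u^{r_k}\|^3_{L^3(Z_1)}=U(r_k)$ is bounded. Suppose that the integral in \eqref{flat} is at least $\sigma>0$ along a subsequence. Then Lemma \ref{lem:harnack} gives $h_k\ge\delta$ in $Z_{\rho/4}$, with $\delta>0$ independent of $k$. This implies
\begin{equation*}
m(\rho r_k/4)^2\le e^{2\Lambda r_k^2}(1-\delta)\,m(r_k)^2,
\end{equation*}
which contradicts \eqref{nodrop}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that the liquid crystal disappears from the momentum equation in every blow-up limit with bounded $Y$. Given $r_k\to0$, we abbreviate $(u_k,P_k,Q_k)=(u^{r_k},P^{r_k},Q^{r_k})$.

\begin{prop}\label{prop:limit}
Let $r_k\to0$ with $Y(r_k)$ bounded. Then
\begin{equation}\label{vanish}
\nabla Q_k\to0\qquad\text{in }L^3(Z_{1/2}).
\end{equation}
Along a subsequence we have, in $Z_{1/2}$,
\begin{equation}\label{conv}
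u_k\to v\ \text{ in }L^3,\qquad\nabla u_k\rightharpoonup\nabla v\ \text{ in }L^2,\qquad P_k\rightharpoonup q\ \text{ in }L^{3/2},
\end{equation}
where $(v,q)$ is a suitable weak solution of \eqref{NS}. If the origin is singular for $(u,P,Q)$, then it is singular for $(v,q)$.
\end{prop}

\begin{proof}
By \eqref{cacc}, $u_k$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Z_{1/2}$, hence in $L^{10/3}(Z_{1/2})$, and $\nabla Q_k$ is bounded in $L^4(Z_{1/2})$.

Let $m_0=\lim_{r\to0}m(r)$, which exists by monotonicity. If $m_0=0$, then $\nabla Q_k\to0$ in $L^2(Z_{1/2})$ by \eqref{gradQ}. If $m_0>0$, then \eqref{nodrop} holds, and $\nabla Q_k\to0$ in $L^2(S_\rho)$ for every $\rho$ by Lemma \ref{lem:flat}. In both cases $\nabla Q_k\to0$ in measure on $Z_{1/2}$. Together with the $L^4$ bound this proves \eqref{vanish}.

Next we use the identity
\begin{equation}\label{divform}
[Q_k,\Delta Q_k]=\p_j[Q_k,\p_jQ_k].
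\end{equation}
By \eqref{vanish} and \eqref{divform}, the elastic force in \eqref{BE-u} tends to zero in $L^{3/2}_tW^{-2,3/2}_x$ on $Z_{1/2}$. In particular $\p_tu_k$ is bounded in this space. The Aubin-Lions lemma and the $L^{10/3}$ bound give \eqref{conv}, and $(v,q)$ solves \eqref{NS}.

Fix a test function $\phi$ for $Z_{1/2}$ in \eqref{LEI}. In \eqref{R} we integrate the term containing $\Delta Q_k$ by parts, using \eqref{divform}. The integral of $\mathcal R[\phi]$ is then bounded in absolute value by
\begin{equation*}
C_\phi\int_{Z_{1/2}}\Big((1+|u_k|)|\nabla Q_k|^2+(|u_k|+|\nabla u_k|)|\nabla Q_k|\Big)\to0 .
\end{equation*}
The other terms on the right of \eqref{LEI} converge by \eqref{conv}. On the left we drop the terms with $Q_k$ and use lower semicontinuity. Thus $(v,q)$ is suitable.

The last assertion is the persistence of singularities, as in \cite{RS,AB}. For $\rho\le\frac12$ put $Y_\infty(\rho)=\limsup_kY(\rho r_k)$, which is finite. By \eqref{vanish}, $G(\rho r_k)\to0$. Hence \eqref{Ydecay} with $\theta=1/(2C_0)$, \eqref{Utilde} and \eqref{conv} give
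\begin{equation*}
Y_\infty(\theta\rho)\le\frac12Y_\infty(\rho)+\frac C{\rho^2}\int_{Z_\rho}|v|^3 .
\end{equation*}
If $v$ were bounded near the origin, the last term would be $O(\rho^3)$, so that $Y_\infty(\theta^j/2)\to0$ as $j\to\infty$. Choosing first $j$ and then $k$ large, we would contradict \eqref{singular}.
\end{proof}

The next result is the core of the proof. Near a singular point, every scale with bounded $Y$ destroys a fixed fraction of the remaining order.

\begin{prop}\label{prop:melt}
Assume that the origin is singular. For every $K>0$ there is $\theta\in(0,\frac12)$ such that
\begin{equation}\label{drop}
m(\theta r)\le(1-\theta)\,m(r)\qquad\text{whenever }r\le\theta R\text{ and }Y(r)\le K .
\end{equation}
\end{prop}

\begin{proof}
Otherwise there are $r_k\le R/k$ with $Y(r_k)\le K$ and $m(r_k/k)>(1-\frac1k)m(r_k)$. Then $m(r_k)>0$, and \eqref{nodrop} holds because $m$ is nondecreasing. We pass to the subsequence of Proposition \ref{prop:limit}, whose limit $v$ is singular at the origin.

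The normalized tensors $\hat Q_k=Q_k/m(r_k)$ satisfy $|\hat Q_k|\le1$ and
\begin{equation}\label{Qhat}
\p_t\hat Q_k+u_k\cdot\nabla\hat Q_k-[W(u_k),\hat Q_k]=\Delta\hat Q_k-\frac{r_k^2}{m(r_k)}\mathcal J(Q_k).
\end{equation}
By \eqref{J}, the last term is bounded by $\Lambda r_k^2$. By Lemma \ref{lem:flat}, $\hat Q_k$ is bounded in $L^2_tH^1_x$ on each $S_\rho$. Writing the transport term in divergence form, we see from \eqref{Qhat} that $\p_t\hat Q_k$ is bounded in $L^2_tH^{-1}_x$ there. By the Aubin-Lions lemma and a diagonal argument, a subsequence converges to some $\hat Q$ strongly in $L^2(S_\rho)$ for every $\rho$. In view of \eqref{flat},
\begin{equation*}
\hat Q=\hat Q(t)\in\mathcal Q,\qquad|\hat Q(t)|=1\quad\text{for a.e. }t\in(-\tfrac14,0).
\end{equation*}

We can now pass to the limit in \eqref{Qhat}. The transport and diffusion terms vanish by \eqref{flat}, and the commutator is the product of a weakly and a strongly convergent sequence. We obtain
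\begin{equation*}
\p_t\hat Q=[W(v),\hat Q]\qquad\text{in }\mathcal D'(Z_{1/2}).
\end{equation*}
The left side does not depend on $x$. Therefore, for almost every $t$, the function $x\mapsto[W(v)(x,t),\hat Q(t)]$ is constant in $B_{1/2}$.

Fix such a $t$, and let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $\hat Q(t)$. For an antisymmetric matrix $X$ we have $[X,\hat Q]_{ij}=(\lambda_j-\lambda_i)X_{ij}$ in an orthonormal eigenbasis, without summation. Since $\hat Q(t)$ is traceless and nonzero, at most one pair of its eigenvalues coincides. So the antisymmetric matrices commuting with $\hat Q(t)$ form a space of dimension at most one, and $W(v)(\cdot,t)$ takes its values in an affine line. Equivalently,
\begin{equation*}
\curl v(x,t)=\omega_0(t)+f(x,t)\,n(t)
\end{equation*}
for a vector $\omega_0(t)$, a unit vector $n(t)$ and a scalar function $f(\cdot,t)\in L^2(B_{1/2})$. Taking the divergence gives $n\cdot\nabla f=0$, and hence $(n\cdot\nabla)\curl v=0$. By Lemma \ref{lem:rigid}, $v$ is regular at the origin. This is a contradiction.
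\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the three assertions in turn.

\medskip
\textit{\underline{Step 1: Arbitrary singular points.}}

We claim that
\begin{equation}\label{small-o}
G(r)=o\big(1+Y(2r)\big)\qquad\text{as }r\to0 .
\end{equation}
If not, there are $\ve>0$ and $r_k\to0$ with $G(r_k/2)\ge\ve(1+Y(r_k))$. By \eqref{sublinear}, $Y(r_k)$ is bounded. Then $G(r_k/2)\to0$ by \eqref{vanish}, which is absurd.

Since $Y(r)\le4Y(2r)$, \eqref{small-o} and \eqref{singular} imply $\liminf_{r\to0}Y(r)>0$. Thus \eqref{small-o} improves to $G(r)=o(Y(2r))$, which is (i).

\medskip
\textit{\underline{Step 2: One sequence of bounded scales.}}

Suppose that $Y(r_k)\le K$. We take $r=r_k$ in \eqref{drop} and let $k\to\infty$. This shows that $m_0=\lim_{r\to0}m(r)$ satisfies $m_0\le(1-\theta)m_0$, so $m_0=0$. The rest of (ii) is Proposition \ref{prop:limit}.

\medskip
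\textit{\underline{Step 3: Type I singularities.}}

By Lemma \ref{lem:typeI}, $Y\le K$ on $(0,R]$ for some $K$. Hence \eqref{drop} can be iterated, and it gives
\begin{equation*}
m(r)\le Cr^\alpha,\qquad\alpha=\frac{\log(1-\theta)}{\log\theta}>0 .
\end{equation*}
Combined with \eqref{gradQ}, this proves \eqref{holder}.

Given $r_k\to0$, we apply Proposition \ref{prop:limit} to the sequences $(2jr_k)_k$ for $j=1,2,\dots$. After undoing the dilation by $2j$ and passing to a diagonal subsequence, we obtain \eqref{conv} in every $Z_j$. The limit $(v,q)$ is a suitable weak solution of \eqref{NS} which is singular at the origin. It satisfies
\begin{equation}\label{vbound}
\frac1{\rho^2}\int_{Z_\rho}|v|^3=\lim_{k\to\infty}U(\rho r_k)\le K\qquad\text{for all }\rho>0,
\end{equation}
so the singularity is of Type I.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
A Type I singularity of \eqref{BE} produces one of \eqref{NS} by Theorem \ref{thm:main}(iii). For the converse we take $Q\equiv0$.
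\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Suppose that the origin is singular. In case (c), $U(r)=\|u^r\|^3_{L^3(Z_1)}$ is bounded, so a Type I bound holds in all three cases. Case (a) then contradicts \eqref{holder}. For the other two cases, let $(v,q)$ be a singular limit given by Theorem \ref{thm:main}(iii).

Consider case (b). If the axis passes through $x=0$, then $v$ is axisymmetric, and so is $\nabla q$ by \eqref{NS}. Thus a rotation about the axis changes $q$ at most by a function of time. This function vanishes, as one sees by integrating over $B_1$. By \eqref{vbound} and Proposition \ref{prop:NS}(b), $v$ is regular at the origin, a contradiction.

If the axis misses $x=0$, let $x_*$ be a point on it and let $X$ be the antisymmetric matrix generating the rotations about it, so that $Xx_*\ne0$. Axisymmetry means that $X(x-x_*)\cdot\nabla u=Xu$. After rescaling this becomes $X(rx-x_*)\cdot\nabla u^r=rXu^r$. In the limit $Xx_*\cdot\nabla v=0$, and Lemma \ref{lem:rigid} again gives a contradiction.

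Finally, consider case (c). The identity $u^{\lambda r}(x,t)=\lambda u^r(\lambda x,\lambda^2t)$ shows that the whole family $u^r$ converges to $v$ in every $L^3(Z_\lambda)$, and that $v(x,t)=\lambda v(\lambda x,\lambda^2t)$ for all $\lambda>0$. By Proposition \ref{prop:NS}(c), $v\equiv0$. This is impossible because $v$ is singular.
\end{proof}

\end{document}
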